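\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Legendrian Spheres in $\R^{2n+1}$ and a Quintic Generating Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Ekholm, Etnyre and Sullivan that
standard contact $(2n+1)$-space, $n>1$, contains infinitely many pairwise
non-isotopic Legendrian spheres with equal classical invariants. The spheres
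are generated by a quintic polynomial in one auxiliary variable. They are told
apart by a lower bound for the number of Reeb chords, which is proved in full
from elementary Morse theory. The argument applies also to $n$-tori and to
orientable surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Write points of $\R^{2n+1}$ as $(x,y,z)\in\R^n\times\R^n\times\R$ and let
$\alpha=dz-y\cdot dx$ be the {\em standard contact form}. An immersion $f$ of
a closed $n$-manifold into $\R^{2n+1}$ is {\em Legendrian} if $f^*\alpha=0$.
Two Legendrian submanifolds are {\em Legendrian isotopic} if a smooth family of
embedded Legendrian submanifolds joins them. This note concerns the question:
{\em How little is needed to see that Legendrian spheres can be knotted in
infinitely many ways?}

For $n=1$, Chekanov \cite{Che02} used a differential graded algebra to
distinguish Legendrian knots which topological invariants cannot tell apart.
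For $n>1$ there are two such topological, or {\em classical}, invariants of a
connected orientable Legendrian submanifold $L$, see \cite{EES}. The
{\em Thurston--Bennequin invariant} $\tb(L)$ is the linking number of $L$ with
a small translate of $L$ in the $z$-direction. The {\em rotation class} is the
class of the embedding up to regular homotopy through Legendrian immersions.
The main theorem of Ekholm, Etnyre and Sullivan \cite[Theorem 1.1]{EES} is the
following.

\begin{thm}\label{main}
Let $n>1$. There are infinitely many Legendrian embeddings $S^n\to\R^{2n+1}$,
all with the same Thurston--Bennequin invariant and the same rotation class,
whose images are pairwise not Legendrian isotopic.
\end{thm}

We give a new proof. It also yields the companion results of \cite{EES}: the
same holds for $n$-tori and for orientable surfaces, and the classical
invariants give no upper bound for the least number of Reeb chords in a
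Legendrian isotopy class.

In \cite{EES} the spheres are distinguished by contact homology, and most of
that paper is devoted to constructing this invariant from holomorphic disks.
We neither use nor reprove that construction. Our spheres are generated, in the
sense of Definition~\ref{gf}, by the functions
\begin{equation}\label{quintic}
F(x,s)=s\bigl(\rho(x)-(s^2-1)^2\bigr),\qquad (x,s)\in\R^n\times\R,
\end{equation}
for suitable Morse functions $\rho$. To a generating function $F$ and a number
$\ep>0$ one attaches a total Betti number $b_\ep(F)$, and the only technical
result we need is

\begin{thm}\label{bound}
Let $F$ be a generating function for $L$. If $L'$ is Legendrian isotopic to $L$
and all Reeb chords of $L'$ are transverse, then $L'$ has at least $b_\ep(F)$
Reeb chords, for every sufficiently small $\ep>0$.
\end{thm}

For \eqref{quintic}, each small component of $\{\rho\ge0\}$ gives a visible
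cycle counted by $b_\ep(F)$. The classical invariants notice only the Euler
characteristic of $\{\rho\ge0\}$. Theorem~\ref{main} follows by letting this
set consist of a ball and many solid tori.

Theorem~\ref{bound} is a variant of known results. That generating functions
persist under isotopy is a theorem of Chekanov \cite{Che96} and Chaperon
\cite{Cha95}, following \cite{Cha84,LS}; see also \cite{EG,Pu} and the recent
treatments \cite{ACGK,CS}. The Morse theory of difference functions appears in
the work of Eliashberg and Gromov \cite{EG}, and was developed into generating
family homology in \cite{Tr,FR,ST}. That theory, with the constructions of
\cite{BST,SS}, is the closest earlier work and the simplest earlier route to
Theorem~\ref{main} known to us. What is offered here is the family
\eqref{quintic}, for which no homology has to be computed, and a short complete
proof of the bound. A step by step comparison is made in
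Section~\ref{relations}. None of the papers just mentioned is used in the
proofs. Apart from textbook topology we quote only the contact isotopy
extension theorem and the Morse inequalities, and both are stated where they
are applied.

\tableofcontents

\part{Counting Reeb Chords in $\R^{2n+1}$}

\section{Generating Functions and Difference Functions}

In this section we define $b_\ep(F)$ and reduce Theorem~\ref{bound} to two
propositions, which are proved in Part~2. All maps are smooth and all
Legendrian submanifolds are closed. Homology has coefficients in $\Z_2$, and
$\dim H_*$ is the sum of the Betti numbers.

\subsection{Reeb chords}
Let $\Pi(x,y,z)=(x,y)$. Since $\alpha(\pa_z)=1$, the vector $\pa_z$ is nowhere
tangent to a Legendrian submanifold $L$, so $\Pi|L$ is an immersion. A
{\em Reeb chord} of {\em length} $\ell>0$ is a pair of points $q,q'\in L$ with
$q=q'+\ell\,\pa_z$. It is {\em transverse} if the $n$-planes $d\Pi(T_qL)$ and
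$d\Pi(T_{q'}L)$ meet only in $0$. We allow several chords over one point of
$\R^{2n}$.

\subsection{The number $b_\ep(F)$}
For a function $F(x,\eta)$ on $\R^n\times\R^d$ define
$j_F=(x,F_x,F)\colon\R^{n+d}\to\R^{2n+1}$. Then
\begin{equation}\label{pullback}
j_F^*\alpha=F_\eta\cdot d\eta .
\end{equation}

\begin{dfn}\label{gf}
The function $F$ is a {\em generating function} for $L$ if
\begin{itemize}
\item[(G1)] the map $F_\eta\colon\R^{n+d}\to\R^d$ is proper and has $0$ as a
regular value, and
\item[(G2)] $j_F$ maps $\Sigma_F=F_\eta^{-1}(0)$ diffeomorphically onto $L$.
\end{itemize}
\end{dfn}

The {\em difference function} of $F$ is
$\delta_F(x,\eta,\eta')=F(x,\eta)-F(x,\eta')$. It is defined on $\R^m$,
$m=n+2d$, and
\begin{equation}\label{grad}
\nabla\delta_F=\bigl(F_x(x,\eta)-F_x(x,\eta'),\ F_\eta(x,\eta),\
-F_\eta(x,\eta')\bigr).
\end{equation}
By (G1) the map $\nabla\delta_F$ is proper. By (G2) the critical points of
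$\delta_F$ with value $\ell>0$ correspond bijectively to the Reeb chords of $L$
of length $\ell$. We put
\[
b_\ep(F)=\dim H_*\bigl(\R^m,\{\delta_F<\ep\}\bigr).
\]

\begin{prop}\label{morse}
Let $F$ be a generating function for $L$. If all Reeb chords of $L$ are
transverse and longer than $\ep>0$, then there are at least $b_\ep(F)$ of them.
\end{prop}

Proposition~\ref{morse} is proved in Section~\ref{morsesec}.

\subsection{The behavior of $b_\ep$ under Legendrian isotopy}
By a {\em contact isotopy} we mean a smooth family of diffeomorphisms
$\phi_t=(X_t,Y_t,Z_t)$ of $\R^{2n+1}$, $0\le t\le1$, which preserve
$\ker\alpha$, are the identity outside one compact set, and start at
$\phi_0=\id$. We call it {\em short} if, in the operator norm,
\begin{equation}\label{short}
\bigl\|\pa_xX_t+(\pa_zX_t)\,y^T-I\bigr\|\le\tfrac12
\quad\text{on }\R^{2n+1},\text{ for all }t.
\end{equation}

\begin{prop}\label{step}
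Let $F$ be a generating function for $L$ and let $\phi_t$ be a short contact
isotopy. If all Reeb chords of all the $\phi_t(L)$ are longer than $\ep>0$,
then $\phi_1(L)$ has a generating function $G$ with $b_\ep(G)=b_\ep(F)$.
\end{prop}

Proposition~\ref{step} is proved in Section~\ref{shortsec}.

\begin{proof}[Proof of Theorem~\ref{bound}]
The isotopy extension theorem \cite[Theorem 2.6.2]{Ge} says that every
Legendrian isotopy $L_t$ of a closed submanifold has the form $\phi_t(L_0)$ for
some contact isotopy $\phi_t$. Apply it to an isotopy from $L$ to $L'$. The
lengths of the chords of the $L_t$ have a positive lower bound: otherwise, by
compactness, $\pa_z$ would be a limit of secant directions at a point of some
$L_t$, and hence tangent to it. Let $\ep>0$ be any number below this bound.

The map $\phi_t\circ\phi_{t'}^{-1}$ depends smoothly on $(t,t')$. It is the
identity outside a fixed compact set, and also when $t=t'$. Hence it satisfies
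the inequality in \eqref{short} whenever $|t-t'|$ is small enough, and the
isotopy can be cut into finitely many short ones. Applying
Proposition~\ref{step} to each in turn gives a generating function $G$ for $L'$
with $b_\ep(G)=b_\ep(F)$. Now apply Proposition~\ref{morse} to $G$.
\end{proof}

\subsection{Relations with generating family homology}\label{relations}
Up to a shift of degree, $H_*(\R^m,\{\delta_F<\ep\})$ is the generating family
homology of \cite{Tr,FR,ST}. To obtain Theorem~\ref{main} from that theory as
it stands, one goes through the following steps.

First one proves persistence and invariance for functions which are linear, or
linear-quadratic, at infinity. This uses generating functions for small contact
transformations, a composition formula, and changes of variables which restore
the normal form at infinity \cite{Che96,JT,FR}. We ask instead that $F_\eta$ be
proper. Formula \eqref{transport} shows that a short isotopy merely multiplies
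the fiber derivative by a positive function, so nothing has to be restored.

Next one builds examples together with their generating functions. In
\cite{BST,SS} this is done by spinning and surgery on fronts, and each
operation must be shown to be compatible with generating functions. The
homology is then found from the cobordism exact sequence of \cite{ST}. Here the
construction is the formula \eqref{quintic}, and the computation is replaced by
the inequality in Lemma~\ref{cycles}.

Finally the classical invariants must be matched. Here the regular homotopy is
a straight line between two functions $\rho$, and $\tb$ is read off from an
Euler characteristic.

\section{Examples and Constructions}

In this section we study the function \eqref{quintic} and deduce
Theorem~\ref{main} from Theorem~\ref{bound}.

\subsection{The quintic}\label{quinticsec}
For $F$ as in \eqref{quintic} we have $F_s=\rho(x)-P(s)$, where
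\[
P(s)=5s^4-6s^2+1=(5s^2-1)(s^2-1).
\]
The critical values of $P$ are $1$ and $-\frac45$. Write
$\Sigma_\rho=\{\rho(x)=P(s)\}$ for $\Sigma_F$. The restriction of $j_F$ to
$\Sigma_\rho$ is
\begin{equation}\label{param}
j_\rho(x,s)=\bigl(x,\ s\nabla\rho(x),\ h(s)\bigr),\qquad h(s)=4s^3(s^2-1).
\end{equation}

For $|r|<\frac45$ the equation $P(s)=r$ has four simple roots $\pm s_1(r)$,
$\pm s_2(r)$, with $s_1(0)=1/\sqrt5$ and $s_2(0)=1$. The function $h$ is odd
and vanishes only at $0$ and $\pm1$. Hence $0<|h(s_2(r))|<|h(s_1(r))|$ for
small $r\neq0$, and we may fix $a\in(0,\frac1{12})$ so that
\begin{equation}\label{heights}
\text{$h$ takes four distinct values on $P^{-1}(r)$ whenever $0<|r|<a$.}
\end{equation}

Let $\rho_0(x)=9-|x|^2$ and let $A$ be the open shell $\{-a<\rho_0<0\}$. Call
$\rho$ {\em allowable} if $\rho=\rho_0$ outside a compact subset of $A$ and
$|\rho|<a$ on $A$. The allowable functions form a convex set. Apart from the
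origin, where $\rho=9$, all critical points of an allowable $\rho$ lie in $A$.
In particular $\rho$ and $P$ have no critical value in common.

\subsection{The rotation class}

\begin{lem}\label{rot}
If $\rho$ is allowable, then $F$ satisfies {\rm(G1)}, $\Sigma_\rho$ is
diffeomorphic to $S^n$, and $j_\rho$ is a Legendrian immersion. Suitably
parameterized, it is Legendrian regularly homotopic to $j_{\rho_0}$.
\end{lem}

\begin{proof}
The function $F_s=\rho(x)-P(s)$ tends to $-\infty$ at infinity, so it is
proper. It has $0$ as a regular value because $\rho$ and $P$ share no critical
value. A vector killed by $dj_\rho$ is a multiple of $\pa_s$. If $\pa_s$ is
tangent to $\Sigma_\rho$, then $P'(s)=0$, so $\nabla\rho(x)\ne0$, and
$dj_\rho(\pa_s)\neq0$ by \eqref{param}. Thus $j_\rho$ is an immersion, and it
is Legendrian by \eqref{pullback}.

All this applies to $\rho_t=(1-t)\rho_0+t\rho$. The compact regular level sets
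$\Sigma_{\rho_t}$ therefore form a trivial bundle over $[0,1]$, and the maps
$j_{\rho_t}$ give the regular homotopy. Finally,
\[
\Sigma_{\rho_0}=\bigl\{|x|^2=(2-s^2)(4+5s^2)\bigr\},
\]
and $(x,s)\mapsto(x/\sqrt{4+5s^2},\,s)$ takes this hypersurface to a round
sphere.
\end{proof}

\subsection{The Thurston--Bennequin invariant}
Let $L$ be oriented, with finitely many chords, all transverse. As a small
vertical translate of $L$ is moved up to infinity, it crosses $L$ once for each
chord. So, up to a sign depending only on $n$, the linking number $\tb(L)$ is
the sum of the {\em signs} of the chords, where the sign of $(q,q')$ is the
intersection sign of $d\Pi(T_qL)$ and $d\Pi(T_{q'}L)$.

Call an allowable $\rho$ {\em generic} if it is a Morse function and $0$ is a
regular value.

\begin{lem}\label{tblem}
If $\rho$ is generic, then $j_\rho$ is an embedding, so $F$ is a generating
function for its image $L_\rho$. The Reeb chords of $L_\rho$ are transverse and
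finite in number. If also $\chi(\{\rho\ge0\})=1$, then
$\tb(L_\rho)=\tb(L_{\rho_0})$.
\end{lem}

\begin{proof}
By \eqref{param}, two distinct points of $\Sigma_\rho$ have the same image
under $\Pi\circ j_\rho$ exactly when they lie over the same critical point of
$\rho$. Over the origin there are two points, $s=\pm\sqrt2$, at heights
$\pm8\sqrt2$. Over each of the finitely many other critical points there are
four, at distinct heights by \eqref{heights}. So $j_\rho$ is an embedding, with
one chord over the origin and six over each other critical point.

Let $x$ be a critical point, with Hessian $H_x$, and let
$(x,s)\in\Sigma_\rho$. Since $P'(s)\ne0$, the hypersurface $\Sigma_\rho$ is
locally a graph over $\R^n$. By \eqref{param} the projected tangent plane is
the graph of the linear map $sH_x$. As $H_x$ is invertible, different roots $s$
give transverse planes.

Orient $\Sigma_\rho$ as a level set of $P(s)-\rho(x)$, so that its projection
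to $\R^n$ has local degree $\sgn P'(s)$. A chord over $x$ with upper root $s$
and lower root $s'$ then has the sign of
\[
P'(s)P'(s')\det\begin{pmatrix}I&I\\ sH_x&s'H_x\end{pmatrix}
=P'(s)P'(s')\,(s-s')^n\det(-H_x).
\]
As $r$ varies in $(0,a)$, the order of the four roots of $P(s)=r$, the order of
their heights, and the signs of $P'$ at them do not change. The same holds in
$(-a,0)$. Hence there are constants $\mu_+$ and $\mu_-$ such that the six
chords over a critical point $x\in A$ have total sign
$\mu_\pm\sgn\det(-H_x)$, where $\pm$ is the sign of $\rho(x)$.

For a regular value $c$, Morse theory for $-\rho$ gives
\[
\sum_{x\text{ critical},\ \rho(x)>c}\sgn\det(-H_x)=\chi(\{\rho\ge c\}).
\]
For $c=\pm a$ the set $\{\rho\ge c\}=\{\rho_0\ge c\}$ is a ball. So the right
side equals $1$ for each of $c=a,0,-a$. It follows that the numbers
$\sgn\det(-H_x)$ add up to zero over $\{0<\rho<a\}$, and also over
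$\{-a<\rho<0\}$. Only the chord over the origin is left, and it is the same for
$\rho$ and $\rho_0$.
\end{proof}

\subsection{Top-dimensional cycles and the proof of Theorem~\ref{main}}

\begin{lem}\label{cycles}
Let $\rho$ be generic, and suppose that $\{\rho\ge0\}$ has $k$ components
$T_1,\dots,T_k$ contained in $A$. Then $b_\ep(F)\ge k$ for all sufficiently
small $\ep>0$.
\end{lem}

\begin{proof}
Consider the disjoint compact domains
\[
B_i=T_i\times[\tfrac12,\tfrac32]\times[-\tfrac32,-\tfrac12]\subset\R^{n+2}.
\]
On $B_i$ we have $0\le\rho<a$ and
\[
\delta_F(x,s,s')=(|s|+|s'|)\,\rho(x)-|s|(s^2-1)^2-|s'|(s'^2-1)^2 .
\]
If $x\in\pa T_i$, then $\rho(x)=0$ and so $\delta_F\le0$. If $|s|$ or $|s'|$
equals $\frac12$ or $\frac32$, then $\delta_F\le3a-\frac9{32}<0$. Thus
$\delta_F\le0$ on $\pa B_i$, and $B_i$ defines a class $[B_i]$ in
$H_{n+2}(\R^{n+2},\{\delta_F<\ep\})$.

Choose an interior point $x_i$ of $T_i$ and put $w_i=(x_i,1,-1)$. Then
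$\delta_F(w_i)=2\rho(x_i)>0$. Let $\ep$ be smaller than these $k$ numbers. The
map induced by inclusion,
\[
H_{n+2}(\R^{n+2},\{\delta_F<\ep\})\to
H_{n+2}(\R^{n+2},\R^{n+2}\setminus\{w_l\})=\Z_2,
\]
sends $[B_l]$ to $1$ and every other $[B_i]$ to $0$. So the $k$ classes are
linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k\ge1$. Since $n>1$, the shell $A$ contains $k$ disjoint solid tori
$T_i\cong S^1\times D^{n-1}$, for instance tubular neighborhoods of small round
circles. Take a function $g$ with $|g|<a$, defined near $T=\bigcup T_i$, which
is positive in the interior of $T$, negative outside $T$, and has $0$ as a
regular value. Let $\beta\colon\R^n\to[0,1]$ equal $1$ near $T$ and have
compact support in $A$ and in the domain of $g$. Then
$\rho=\beta g+(1-\beta)\rho_0$ is allowable, has $0$ as a regular value, and
satisfies
\[
\{\rho\ge0\}=\{|x|\le3\}\sqcup T_1\sqcup\dots\sqcup T_k .
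\]
A small perturbation, supported near the critical points in $A$, makes $\rho$ a
Morse function and keeps these properties. Put $L_k=L_\rho$.

Since $\chi(T_i)=0$, Lemmas~\ref{rot} and~\ref{tblem} show that $L_k$ is an
embedded Legendrian sphere with the classical invariants of $L_{\rho_0}$. Let
$N_k$ be the least number of Reeb chords among the submanifolds which are
Legendrian isotopic to $L_k$ and have only transverse chords. This number
depends only on the Legendrian isotopy class of $L_k$. It is finite by
Lemma~\ref{tblem}, and $N_k\ge k$ by Theorem~\ref{bound} and
Lemma~\ref{cycles}. So the $N_k$ take infinitely many values, and the $L_k$ lie
in infinitely many Legendrian isotopy classes.
\end{proof}

\subsection{Tori and surfaces}

\begin{thm}\label{doubles}
Let $n>1$ and let $\Omega\subset\R^n$ be a compact connected domain with smooth
boundary. Then Theorem~\ref{main} holds with the double of $\Omega$ in place of
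$S^n$, and the least number of Reeb chords is unbounded on the resulting
family.
\end{thm}

\begin{proof}
Replace $\rho_0$ by a function which tends to $-\infty$ at infinity, has no
critical value in $[-1,1]$, satisfies $\{\rho_0\ge1\}=\Omega$, and is Morse on
$\Omega$. Three points of the argument change.

The origin is replaced by the critical points in $\Omega$. Each carries one
chord, independent of $\rho$, because for $r>1$ the real roots of $P(s)=r$ are
two simple ones $\pm s$ with $s>1$. No point of $\Sigma_\rho$ lies over a
critical point with $\rho_0<-1$.

The balls $\{\rho_0\ge c\}$, $|c|\le a$, are replaced by copies of $\Omega$,
and the Euler characteristic $1$ by $\chi(\Omega)$.

Lastly, $\Sigma_{\rho_0}$ must be identified. For $-6\le\kappa\le1$ the
critical values of $5s^4+\kappa s^2+1$ lie in $[-\frac45,1]$. So the compact
hypersurfaces $\{\rho_0(x)=5s^4+\kappa s^2+1\}$ are regular and mutually
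diffeomorphic. For $\kappa=1$ the substitution $\sigma=s\sqrt{1+5s^2}$ gives
$\{\sigma^2=\rho_0(x)-1\}$, which is the double of $\Omega$.
\end{proof}

A planar disk with $g$ holes gives the orientable surface of genus $g$. A
tubular neighborhood of an $(n-1)$-torus in $\R^n$ gives the $n$-torus.

\subsection{Remarks on the examples}

\begin{rmk}
The sheets of $L_\rho$ on which $s$ is near $1$ and near $-1$ have heights
close to $\rho(x)$ and $-\rho(x)$. So $L_k$ arises from $L_{\rho_0}$ by pushing
one sheet of the front through another over the solid tori. This is the
stabilization operation of Eliashberg \cite{El90}, which is also the source of
the spheres in \cite{EES}. That its effect on $\tb$ is governed by an Euler
characteristic is known from \cite{El90,EES}; see also \cite{Mu}. The role of
\eqref{quintic} is to carry out any number of stabilizations within one
explicit generating function.
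\end{rmk}

\begin{rmk}
The hypothesis $n>1$ was used only to find a non-empty compact domain in $\R^n$
with Euler characteristic zero. No distinction between even and odd $n$ was
needed.
\end{rmk}

\part{Proofs of the Two Propositions}

It remains to prove Propositions~\ref{morse} and~\ref{step}.

\section{Morse Theory with a Proper Gradient}\label{morsesec}

We use the Morse inequalities in the following form. {\em Let
$f\colon\R^m\to\R$ have proper gradient, let $\ep$ be a regular value, and let
the critical points in $\{f>\ep\}$ be non-degenerate. Then there are at least
$\dim H_*(\R^m,\{f<\ep\})$ of them.} This is a case of \cite{Pa}, since a
proper gradient implies the Palais--Smale condition. Concretely, the critical
set is compact and $\nabla f/|\nabla f|^2$ is bounded outside any neighborhood
of it. So the usual flow argument builds $\R^m$, up to homotopy, from
$\{f\le\ep\}\simeq\{f<\ep\}$ by attaching one cell for each critical point
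above the level $\ep$.

\begin{proof}[Proof of Proposition~\ref{morse}]
We need only check that a critical point $(x,\eta,\eta')$ of $\delta_F$ which
corresponds to a transverse chord is non-degenerate. Let
$(\dot x,\dot\eta,\dot\eta')$ lie in the kernel of the Hessian. Differentiating
\eqref{grad} shows that $(\dot x,\dot\eta)$ and $(\dot x,\dot\eta')$ are
tangent to $\Sigma_F$, at $(x,\eta)$ and $(x,\eta')$, and have the same image
under $d(\Pi\circ j_F)$. This image is zero because the chord is transverse.
Both vectors then vanish, because $\Pi\circ j_F$ immerses $\Sigma_F$.
\end{proof}

The following standard lemma is used in the next section.

\begin{lem}\label{deform}
Let $f_t\colon\R^m\to\R$, $0\le t\le1$, be a smooth family such that $\pa_tf_t$
is bounded and $(t,w)\mapsto\nabla f_t(w)$ is proper. If $\ep$ is a regular
value of every $f_t$, then some diffeomorphism of $\R^m$ takes $\{f_0<\ep\}$
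onto $\{f_1<\ep\}$.
\end{lem}

\begin{proof}
By properness, $|\nabla f_t|\ge c$ for some $c>0$ on the closed hypersurface
$S=\{(t,w)\colon f_t(w)=\ep\}$. Let $\beta$ be a smooth function equal to $0$
on $[0,c/2]$ and to $1$ on $[c,\infty)$. The vector field
\[
V_t=-\beta(|\nabla f_t|)\,(\pa_tf_t)\,\frac{\nabla f_t}{|\nabla f_t|^2}
\]
is bounded, so its flow exists for $0\le t\le1$. As $\pa_t+V_t$ is tangent to
$S$, each trajectory lies in $S$ or misses $S$. Hence the flow preserves the
sign of $f_t-\ep$.
\end{proof}

\section{Short Isotopies}\label{shortsec}

Condition \eqref{short} ensures that $\phi_t$ takes the $1$-jet graph of every
affine function on $\R^n$ to the $1$-jet graph of some function. We therefore
make $F$ affine in $x$, and then apply $\phi_t$ for each value of the auxiliary
variables separately.

\subsection{Making a generating function affine}
For $\xi=(u,p,\eta)\in\R^n\times\R^n\times\R^d$ put
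\[
\hat F(x,\xi)=F(u,\eta)+p\cdot(x-u).
\]
This is the classical composition formula, compare \cite{Che96,Cha95}, in the
trivial case of composition with the identity.

\begin{lem}\label{affine}
If $F$ is a generating function for $L$, then so is $\hat F$, and
$b_\ep(\hat F)=b_\ep(F)$ for every $\ep$.
\end{lem}

\begin{proof}
We have
\[
\hat F_\xi=\bigl(F_x(u,\eta)-p,\ x-u,\ F_\eta(u,\eta)\bigr).
\]
The first two components, together with $(u,\eta)$, are global coordinates on
the domain. In these coordinates $\hat F_\xi=\id\times F_\eta$, which gives
(G1). On the zero set $j_{\hat F}=(x,p,\hat F)$ equals $j_F(u,\eta)$, which
gives (G2).

The difference function
\[
\delta_{\hat F}=F(u,\eta)-F(u',\eta')+p\cdot(x-u)-p'\cdot(x-u')
\]
is affine in $(p,p')$. Let $\pi\colon\R^{m+4n}\to\R^{m+2n}$ forget $(p,p')$.
The open set $U=\{\delta_{\hat F}<\ep\}$ meets each fiber of $\pi$ in a convex
set. So $\pi\colon U\to\pi(U)$ is a homotopy equivalence: a partition of unity
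gives a section, and $U$ retracts to it along segments. A fiber misses $U$
exactly when $u=u'=x$ and $\delta_F(x,\eta,\eta')\ge\ep$. In the coordinates
$(x,\eta,\eta')$ and $(x-u,x-u')$ this says that
\[
\bigl(\R^{m+2n},\pi(U)\bigr)=
\bigl(\R^m,\{\delta_F<\ep\}\bigr)\times\bigl(\R^{2n},\R^{2n}\setminus\{0\}\bigr)
\]
as pairs. By the K\"unneth formula,
$H_{*+2n}(\R^{m+4n},U)\cong H_*(\R^m,\{\delta_F<\ep\})$.
\end{proof}

\subsection{Proof of Proposition~\ref{step}}
Let $j=j_{\hat F}=(x,p,\hat F)$ and define
\[
\Theta_t(x,\xi)=\bigl(X_t(j(x,\xi)),\ \xi\bigr).
\]
The $x$-derivative of $X_t\circ j$ is the matrix $\pa_xX_t+(\pa_zX_t)y^T$,
evaluated at $j(x,\xi)$. By \eqref{short}, for each $\xi$ the map
$x\mapsto X_t(j(x,\xi))$ is the identity plus a contraction, and so is a
diffeomorphism of $\R^n$. Thus $\Theta_t$ is a smooth family of
diffeomorphisms, with $\Theta_0=\id$. Define $G_t$ by
\begin{equation}\label{defG}
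G_t\circ\Theta_t=Z_t\circ j .
\end{equation}
In particular $G_0=\hat F$.

Write $\phi_t^*\alpha=\lambda_t\alpha$. The function $\lambda_t$ is positive
and equals $1$ outside a compact set, so it has a positive lower bound
independent of $t$. Pulling back $dZ_t=Y_t\cdot dX_t+\lambda_t\alpha$ by $j$
and using \eqref{pullback}, we get
\[
d(G_t\circ\Theta_t)=(Y_t\circ j)\cdot d(X_t\circ j)
+(\lambda_t\circ j)\,\hat F_\xi\cdot d\xi .
\]
Since $X_t\circ j$ and $\xi$ are the components of the diffeomorphism
$\Theta_t$, this means that
\begin{equation}\label{transport}
(\pa_xG_t)\circ\Theta_t=Y_t\circ j,\qquad
(\pa_\xi G_t)\circ\Theta_t=(\lambda_t\circ j)\,\hat F_\xi .
\end{equation}
By the second equation and Lemma~\ref{affine}, the map
$(t,x,\xi)\mapsto\pa_\xi G_t(x,\xi)$ is proper, each $\pa_\xi G_t$ has $0$ as a
regular value, and $\Sigma_{G_t}=\Theta_t(\Sigma_{\hat F})$. By the first
equation and \eqref{defG}, $j_{G_t}\circ\Theta_t=\phi_t\circ j$. Hence $G_t$ is
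a generating function for $\phi_t(L)$.

Differentiating \eqref{defG} in $t$ and using \eqref{transport} gives
\[
(\pa_tG_t)\circ\Theta_t=(\pa_tZ_t-Y_t\cdot\pa_tX_t)\circ j .
\]
The function in parentheses on the right has compact support, so $\pa_tG_t$ is
bounded. The family $f_t=\delta_{G_t}$ therefore has bounded $t$-derivative.
Its gradient is proper as a function of all variables including $t$, by
\eqref{grad}. Moreover $\ep$ is a regular value of every $f_t$, since no
$\phi_t(L)$ has a chord of length $\ep$. Lemmas~\ref{deform} and~\ref{affine}
now give
\[
b_\ep(G_1)=b_\ep(G_0)=b_\ep(\hat F)=b_\ep(F),
\]
and we take $G=G_1$. \qed

\begin{thebibliography}{99}

\bibitem{ACGK} M.~Abouzaid, S.~Courte, S.~Guillermou and T.~Kragh,
{\em Twisted generating functions and the nearby Lagrangian conjecture},
arXiv:2011.13178.

\bibitem{BST} F.~Bourgeois, J.~Sabloff and L.~Traynor,
{\em Lagrangian cobordisms via generating families: construction and
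geography}, Algebr. Geom. Topol. {\bf 15} (2015), 2439--2477.

\bibitem{Cha84} M.~Chaperon,
{\em Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes
hamiltoniens}, C. R. Acad. Sci. Paris S\'er. I {\bf 298} (1984), 293--296.

\bibitem{Cha95} M.~Chaperon,
{\em On generating families}, The Floer Memorial Volume, Progr. Math.
{\bf 133}, Birkh\"auser, 1995.

\bibitem{Che96} Yu.~Chekanov,
{\em Critical points of quasifunctions, and generating families of Legendrian
manifolds}, Funct. Anal. Appl. {\bf 30} (1996), 118--128.

\bibitem{Che02} Yu.~Chekanov,
{\em Differential algebra of Legendrian links}, Invent. Math. {\bf 150} (2002),
441--483.

\bibitem{CS} S.~Courte and V.~Shende,
{\em A topological classification of generating functions}, arXiv:2606.00687.

\bibitem{EES} T.~Ekholm, J.~Etnyre and M.~Sullivan,
{\em Legendrian submanifolds in $\R^{2n+1}$ and contact homology},
arXiv:math/0210124. Published as two papers in J. Differential Geom. {\bf 71}
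(2005), 85--128 and 177--305.

\bibitem{El90} Ya.~Eliashberg,
{\em Topological characterization of Stein manifolds of dimension $>2$},
Internat. J. Math. {\bf 1} (1990), 29--46.

\bibitem{EG} Ya.~Eliashberg and M.~Gromov,
{\em Lagrangian intersection theory: finite-dimensional approach},
Amer. Math. Soc. Transl. Ser. 2 {\bf 186} (1998), 27--118.

\bibitem{FR} D.~Fuchs and D.~Rutherford,
{\em Generating families and Legendrian contact homology in the standard
contact space}, arXiv:0807.4277.

\bibitem{Ge} H.~Geiges,
{\em An Introduction to Contact Topology}, Cambridge University Press, 2008.

\bibitem{JT} J.~Jordan and L.~Traynor,
{\em Generating family invariants for Legendrian links of unknots},
arXiv:0904.2690.

\bibitem{LS} F.~Laudenbach and J.-C.~Sikorav,
{\em Persistance d'intersection avec la section nulle au cours d'une isotopie
hamiltonienne dans un fibr\'e cotangent}, Invent. Math. {\bf 82} (1985),
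349--358.

\bibitem{Mu} E.~Murphy,
{\em Loose Legendrian embeddings in high dimensional contact manifolds},
arXiv:1201.2245.

\bibitem{Pa} R.~Palais,
{\em Morse theory on Hilbert manifolds}, Topology {\bf 2} (1963), 299--340.

\bibitem{Pu} P.~Pushkar',
{\em Generalization of the Chekanov theorem. Diameters of immersed manifolds
and wave fronts}, Proc. Steklov Inst. Math. {\bf 221} (1998), 279--295.

\bibitem{SS} J.~Sabloff and M.~Sullivan,
{\em Families of Legendrian submanifolds via generating families},
arXiv:1311.0528.

\bibitem{ST} J.~Sabloff and L.~Traynor,
{\em Obstructions to Lagrangian cobordisms between Legendrians via generating
families}, arXiv:1109.5660.

\bibitem{Tr} L.~Traynor,
{\em Generating function polynomials for Legendrian links}, Geom. Topol.
{\bf 5} (2001), 719--760.

\end{thebibliography}

\end{document}
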